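\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill{\bf Q.E.D.}\medskip}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Cn}{\mathbf{C}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\Id}[1]{\mathbf{I}_{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Finite dimensional KP $\tau$-functions\\[4pt] from a single residue}

\medskip
Claude. Autonomous unpublished manuscript
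\end{center}

\begin{center}{\bf Abstract}\end{center}
\begin{small}
Balogh, Fonseca and Harnad gave three determinantal formulae, of
Gekhtman--Kasman type, for the KP $\tau$-function of a point in a finite
dimensional subquotient of the Segal--Wilson Grassmannian. We give a short proof
of their theorem which treats all Jordan structures at once. The matrix of the
relevant projection is read off from the Taylor coefficients of one vector valued
function, and the three formulae are three factorizations of that function. The
exponential gauge factor is obtained without fermionic operators. Their resolvent
formula on the big cell is recovered in the same notation, and the Hirota
bilinear identity for the generalized determinant is checked directly in residue
form.
\end{small}

\section{Introduction}

\subsection{$\tau$-functions on the Segal--Wilson Grassmannian}

Solutions of the KP hierarchy are parametrized by the points of an infinite
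dimensional Grassmannian \cite{S,SW}. Write
$\HH=L^2(S^1)=\HH_+\oplus\HH_-$, where $\HH_+$ and $\HH_-$ are the closed spans
of the nonnegative and the negative powers of $z$, and let $\pi_+$ be the
orthogonal projection onto $\HH_+$. The flows act through multiplication by
\begin{equation}
\gamma(z)=\gamma_{\tb}(z):=e^{\sum_{k\ge1}t_kz^k},
\end{equation}
where the series is assumed to converge in a neighbourhood of the closed unit
disc. An \emph{admissible frame} of a closed subspace $W\subset\HH$ is a bounded
isomorphism $w:\HH_+\to W$ such that $\pi_+w-\id$ is of trace class. The
$\tau$-function of $W$ is the Fredholm determinant \cite[\S3]{SW}
\begin{equation}\label{tauSW}
\tau_w(\tb):=\det\big(\gamma^{-1}\pi_+\gamma\,w:\ \HH_+\to\HH_+\big).
\end{equation}
A change of frame multiplies it by a nonzero constant. Multiplying a
$\tau$-function by the exponential of a linear form in $\tb$ is called a gauge
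transformation, and does not alter the KP solution.

\subsection{Finite determinantal formulae}

Let $A$, $B$, $D$ be matrices of sizes $n\times N$, $N\times N$, $n\times n$
that satisfy the rank-$1$ condition
\begin{equation}\label{rank1}
AB-D^TA=\vf\vg^T,\qquad \vf\in\Cn^n,\quad \vg\in\Cn^N.
\end{equation}
Gekhtman and Kasman \cite{GK1,GK2} proved that $\det(A\gamma(B)C^T)$ is a KP
$\tau$-function, where $A$ and the $n\times N$ matrix $C$ have rank $n<N$.
Balogh, Fonseca and Harnad \cite{BFH} explained the formula geometrically. They
consider the subspaces $W$ lying between $r\HH_+$ and $(r/p)\HH_+$, where $r$
and $p$ are the characteristic polynomials of $D$ and $B$. Their main theorem
\cite[Thm.~3.5]{BFH} expresses the $\tau$-function of such a $W$ in three ways
as a determinant of this type. They also locate in the big cell the more general
function
\begin{equation}\label{tauf}
\tau^f(\tb):=\det\big(F\,\gamma(D^T)^{-1}A\,\gamma(B)\,C^T\big),
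\end{equation}
in which $F$ is $l\times n$, $C$ is $l\times N$ and $FAC^T$ is invertible.

The subject is also covered in \cite[Ch.~6]{HB}. That chapter was not consulted,
and the comparisons below are with \cite{BFH,GK1}. Finite determinants for
solitons and for the rational Grassmannian go back to \cite{S,SW,W}. The relation
between the Cauchy matrix form of the solitons and the Sato Grassmannian is
discussed in \cite{T}.

\subsection{Example: solitons}

Suppose that $r$ has simple roots $\delta_i$, that $p$ has simple roots
$\beta_j$ different from these, and that all lie inside the unit circle. Then
$W$ is spanned by $r\HH_+$ and $n$ functions
$q_a=\sum_jC_{aj}\,r(z)/(z-\beta_j)$. An element of $\HH_+$ is determined modulo
$r\HH_+$ by its values at the $\delta_i$, and Cauchy's formula gives
\begin{equation}
(\pi_+\gamma q_a)(\delta_i)
=\frac1{2\pi\mathrm i}\oint\frac{\gamma(z)q_a(z)}{z-\delta_i}\,dz
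=\sum_j\left.\frac{\gamma(z)r(z)}{z-\delta_i}\right|_{z=\beta_j}C_{aj}.
\end{equation}
Everything is therefore governed by the functions $\gamma(z)r(z)/(z-\delta_i)$.
Splitting off the factor $\gamma r$ leaves a Cauchy matrix. Splitting off
$\gamma$ leaves a basis of the polynomials of degree less than $n$, and changing
that basis to monomials gives a Vandermonde matrix.

\subsection{Method and comparison with the earlier proof}

The purpose of this paper is to show that the general theorem needs no more
computation than this example. Values at the $\beta_j$ are replaced by rows of
Taylor coefficients, and the one property of such rows that matters is that they
are multiplicative.

The proof in \cite{BFH} passes through three cases: diagonal $B$ with nilpotent
$D$, then general $B$, then general $D$. It evolves a basis of $W$, constructs a
basis of the orthogonal complement of $r\HH_+$, and evaluates a matrix of scalar
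products. Two further lemmas, proved by Leibniz' rule and by interpolation, lead
from the first formula to the other two. The gauge factor is derived in Fock
space, using Wick's theorem. Here there are no cases, no evolved or orthogonal
bases and no fermions. The three formulae come together from
eqs.~(\ref{step1}) and (\ref{step2}). The subquotient and the contour integral
defining the first matrix are taken from \cite{BFH}, but none of its results is
assumed.

Section 2 fixes notation and proves a lemma on the determinant (\ref{tauSW}).
Section 3 contains the main theorem; the lemma is needed there only for the gauge
factor. Section 4 applies the lemma to the big cell, and the Appendix verifies
the Hirota identity for (\ref{tauf}).

\section{Resolvents and residues}

Throughout, the eigenvalues of $B$ and $D$ lie inside the unit circle. As usual,
this can be arranged by enlarging the circle. Given $\vf\in\Cn^n$ and
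$\vg\in\Cn^N$, define a column $y$ and a row $b$ of rational functions by
\begin{equation}\label{yb}
y(z):=(z-D^T)^{-1}\vf,\qquad b(z):=\vg^T(z-B)^{-1}.
\end{equation}
Their entries belong to $\HH_-$. Set
\begin{equation}
\res{h}:=\frac1{2\pi\mathrm i}\oint_{|z|=1}h(z)\,dz,\qquad L(h):=\res{yh}\in\Cn^n.
\end{equation}
Operators act entrywise on rows and columns of functions. Thus if $x$ is a row
of $l$ functions, $L(x)$ is an $n\times l$ matrix.

A product of two elements of $\HH_-$ has no $z^{-1}$ term. Together with
Cauchy's formula, this gives
\begin{equation}\label{cauchy}
L(\HH_-)=0,\qquad
L(\phi)=\phi(D^T)\vf,\qquad
\res{\phi\, b}=\vg^T\phi(B)\qquad(\phi\in\HH_+).
\end{equation}
In particular, $L(\gamma^{\pm1}\phi)=\gamma(D^T)^{\pm1}L(\phi)$ for
$\phi\in\HH_+$.

\begin{lemma}\label{lem:det}
Let $x$ be a row of $l$ elements of $\HH$, let $F$ be an $l\times n$ matrix, and
define $w\phi:=\phi+xFL(\phi)$ for $\phi\in\HH_+$. Then
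\begin{equation}
\det(\gamma^{-1}\pi_+\gamma\,w)=\det\big(\Id l+F\gamma(D^T)^{-1}L(\gamma x)\big).
\end{equation}
\end{lemma}

\begin{proof}
The operator $P:=\gamma^{-1}\pi_+\gamma$ is the identity on $\HH_+$, so
$Pw=\id+(Px)FL$. For bounded maps $U:\Cn^l\to\HH_+$ and $V:\HH_+\to\Cn^l$ one has
the standard identity $\det(\id+UV)=\det(\Id l+VU)$. Hence
$\det(Pw)=\det(\Id l+FL(Px))$, and $L(Px)=\gamma(D^T)^{-1}L(\gamma x)$ by
(\ref{cauchy}).
\end{proof}

\section{Reduction to finite Grassmannians}

\subsection{The subspaces $W(B,C,D)$ and their matrices}

In this section $B$ and $D$ are in upper triangular Jordan form, with one block
for each eigenvalue. The blocks of $B$ have eigenvalues $\beta_j$ and sizes
$N_j$. Those of $D$ have eigenvalues $\delta_i$ and sizes $n_i$, and
$r(z):=\prod_i(z-\delta_i)^{n_i}$. As in \cite{BFH}, no $\beta_j$ equals any
$\delta_i$, although this is needed only where the matrix $A^0$ appears.

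Coordinates in $\Cn^n$ are labelled by pairs $(i\mu)$ with $1\le\mu\le n_i$, and
those in $\Cn^N$ by pairs $(j\nu)$ with $1\le\nu\le N_j$. In (\ref{yb}) take
$\vf=\ve$ and $\vg=\vE$, the vectors with $1$ in the first position of each
block and $0$ elsewhere. Then
\begin{equation}
y_{(i\mu)}=(z-\delta_i)^{-\mu},\qquad b_{(j\nu)}=(z-\beta_j)^{-\nu}.
\end{equation}
For an $n\times N$ matrix $C$ of rank $n$, put
\begin{equation}
q=(q_1,\dots,q_n):=r\,b\,C^T,\qquad W_1:=r\HH_+,\qquad
W(B,C,D):=W_1\oplus\operatorname{span}\{q_a\}.
\end{equation}
The $q_a$ are independent modulo $W_1$, because the $b_{(j\nu)}$ are independent
modulo $\HH_+$.

For $\phi\in\HH_+$, the vector $L(\phi)$ lists the first $n_i$ Taylor
coefficients of $\phi$ at each $\delta_i$. So $L|_{\HH_+}$ has kernel $W_1$,
which has codimension $n$, and $L$ identifies $\HH_+/W_1$ with $\Cn^n$. Write
$W=W(B,C,D)$. Since $\gamma W_1=W_1$, the projection $\pi_+$ induces a map
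$\gamma W/W_1\to\HH_+/W_1$. Its determinant, in the basis $\{\gamma q_a\}$ and
the coordinates $L$, is the \emph{reduced $\tau$-function}
\begin{equation}\label{taured}
\tau^{\red}(\tb):=\det L(\pi_+\gamma q).
\end{equation}

\begin{remark}\rm\small
{\bf Normalization.} This is the function called $\tau_{W(B,C,D)}$ in
\cite[Thm.~3.5]{BFH}. The coordinates used there are the pairings
$\res{z^{-1}d_{(i\mu)}(z^{-1})\,\phi}$ with
$d_{(i\mu)}=z^{\mu-1}(1-\delta_iz)^{-\mu}$, and these are the entries of
$L(\phi)$. The basis used there is $rb\gamma(B)C^T$. It agrees with $\gamma q$
modulo $W_1$, since $(\gamma(z)-\gamma(B))(z-B)^{-1}$ has no poles.
\end{remark}

The theorem involves three $n\times N$ matrices and one $n\times n$ matrix,
defined in \cite{BFH} as follows ($1\le a\le n$):
\begin{align}
A(B,D)_{(i\mu),(j\nu)}&:=\Big\langle\frac{r(z)}{(z-\delta_i)^\mu(z-\beta_j)^\nu}\Big\rangle,
\label{defA}\\
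A^0(B,D)_{(i\mu),(j\nu)}&:=\binom{\mu+\nu-2}{\nu-1}
   \frac{(-1)^{\nu+1}}{(\beta_j-\delta_i)^{\mu+\nu-1}},\label{defA0}\\
A(B)_{a,(j\nu)}&:=\binom{n-a}{\nu-1}\beta_j^{\,n-a-\nu+1},\label{defAB}\\
K_{a,(i\mu)}&:=\operatorname*{Res}_{z=\delta_i}
   \frac{z^{n-a}(z-\delta_i)^{\mu-1}}{r(z)}.\label{defK}
\end{align}

\subsection{Three determinants from one function}

For a function $h$ holomorphic near the $\beta_j$, define the row
\begin{equation}
[h]:=\vE^Th(B),\qquad\text{that is,}\qquad
[h]_{(j\nu)}=\frac{h^{(\nu-1)}(\beta_j)}{(\nu-1)!}.
\end{equation}
If $h$ is a column of $n$ functions, $[h]$ is the $n\times N$ matrix with rows
$[h_a]$. Since $(hk)(B)=h(B)k(B)$, we have
\begin{equation}\label{mult}
[hk]=[h]\,k(B)
\end{equation}
for every scalar function $k$ holomorphic near the $\beta_j$. By (\ref{cauchy}),
$\res{hb}=[h]$ whenever the entries of $h$ lie in $\HH_+$. Note that the entries
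of $ry$ are polynomials.

\begin{lemma}\label{lem:dict}
Let $v:=(z^{n-1},\dots,z,1)^T$. Then $K$ is invertible, and
\begin{equation}
A(B,D)=[ry],\qquad A^0(B,D)=[y],\qquad A(B)=[v],\qquad v=K\,ry.
\end{equation}
\end{lemma}

\begin{proof}
Definition (\ref{defA}) says that $A(B,D)=\res{ry\,b}=[ry]$. The numbers
(\ref{defA0}) and (\ref{defAB}) are the coefficients of $(z-\beta_j)^{\nu-1}$ in
the binomial expansions of $(z-\delta_i)^{-\mu}$ and $z^{n-a}$. The numbers
(\ref{defK}) are the coefficients in the partial fraction expansion of
$z^{n-a}/r$, so $v/r=Ky$. The $n$ entries of $v$ are linearly independent, so
$K$ has rank $n$.
\end{proof}

\begin{theorem}[Balogh--Fonseca--Harnad]\label{thm:main}
The reduced $\tau$-function of $W(B,C,D)$ is
\begin{align}
\tau^{\red}(\tb)&=\det\big(A(B,D)\,e^{\sum_kt_kB^k}\,C^T\big)\label{f1}\\
&=\det\big(A^0(B,D)\,e^{\sum_kt_kB^k}\,r(B)\,C^T\big)\label{f2}\\
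&=(\det K)^{-1}\det\big(A(B)\,e^{\sum_kt_kB^k}\,C^T\big).\label{f3}
\end{align}
Moreover, $W(B,C,D)$ has an admissible frame $w$ for which
\begin{equation}\label{gauge}
\tau_w(\tb)=e^{-\sum_kt_k\tr D^k}\,\tau^{\red}(\tb).
\end{equation}
\end{theorem}

\begin{proof}
Since $L$ vanishes on $\HH_-$ and $\gamma ry$ has entries in $\HH_+$,
\begin{equation}\label{step1}
L(\pi_+\gamma q)=L(\gamma q)=\res{\gamma ry\,b}\,C^T=[\gamma ry]\,C^T.
\end{equation}
Factor $\gamma ry$ as $(ry)\cdot\gamma$, as $y\cdot(\gamma r)$, and as
$K^{-1}v\cdot\gamma$. By (\ref{mult}) and Lemma~\ref{lem:dict},
\begin{equation}\label{step2}
[\gamma ry]=A(B,D)\,\gamma(B)=A^0(B,D)\,\gamma(B)\,r(B)=K^{-1}A(B)\,\gamma(B).
\end{equation}
Substituting in (\ref{step1}) and taking determinants proves
(\ref{f1})--(\ref{f3}).

For (\ref{gauge}), choose a row $s$ of $n$ elements of $\HH_+$ with
$L(s)=\Id n$, and let $w:=\id+(q-s)L$. This map fixes $W_1$ pointwise, sends
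$s_a$ to $q_a$, and differs from the identity by an operator of finite rank. It
is therefore an admissible frame of $W(B,C,D)$. As $L(\gamma s)=\gamma(D^T)$,
Lemma~\ref{lem:det} with $F=\Id n$ and $x=q-s$ gives
\[
\tau_w=\det\big(\gamma(D^T)^{-1}L(\gamma q)\big)
      =e^{-\sum_kt_k\tr D^k}\,\tau^{\red}.
\]
\end{proof}

\begin{remark}\rm\small
{\bf The rank-$1$ condition.} Apply $[\,\cdot\,]$ to the identities
$zy-D^Ty=\ve$ and $z\,ry-D^Try=\ve\,r$. By (\ref{mult}), the results are
\[
A^0(B,D)B-D^TA^0(B,D)=\ve\vE^T,\qquad A(B,D)B-D^TA(B,D)=\ve\vE^Tr(B).
\]
When $D$ is the nilpotent Jordan block, $ry=v$ and the second relation is the one
for $A(B)$. So all three determinants are of Gekhtman--Kasman type. This is
\cite[Prop.~3.4]{BFH}.
\end{remark}

\section{The big cell}

Now let $B$, $D$, $\vf$, $\vg$ be arbitrary, subject only to the condition on
eigenvalues in Section 2. For an $N\times n$ matrix $M$, the map
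$w_M:=\id+bML$ on $\HH_+$ satisfies $\pi_+w_M=\id$. It is thus an admissible
frame of a point in the big cell, namely the closed span of
\begin{equation}
w_M(z^k)=z^k+\vg^T(z-B)^{-1}M(D^T)^k\vf,\qquad k\ge0.
\end{equation}
This point is denoted $W(\vf,\vg,B,D,M)$ in \cite{BFH}.

Multiplying the rank-$1$ condition (\ref{rank1}) by the two resolvents gives
$yb=A(z-B)^{-1}-(z-D^T)^{-1}A$. Hence, whenever (\ref{rank1}) holds,
\begin{equation}\label{decouple}
\res{y\,\phi\,b}=A\phi(B)-\phi(D^T)A\qquad(\phi\in\HH_+).
\end{equation}

The next statement consists of Theorems 4.2 and 4.4 of \cite{BFH}. The argument
is in substance the one given there, shortened by the use of
Lemma~\ref{lem:det}.

\begin{theorem}\label{thm:cell}
With $\Omega:=\res{y\gamma b}$,
\begin{equation}\label{cell1}
\tau_{w_M}=\det\big(\Id n+\gamma(D^T)^{-1}\Omega M\big)
=\det\big(\Id N+M\gamma(D^T)^{-1}\Omega\big).
\end{equation}
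If (\ref{rank1}) holds, $X_0:=FAC^T$ is invertible and $M=C^TX_0^{-1}F$, then
\begin{equation}\label{cell2}
\tau^f=\det(X_0)\,\tau_{w_M}.
\end{equation}
\end{theorem}

\begin{proof}
For any factorization $M=M_1M_2$, Lemma~\ref{lem:det} with $x=bM_1$ gives
\[
\tau_{w_M}=\det\big(\mathbf I+M_2\gamma(D^T)^{-1}\Omega M_1\big).
\]
The choices $(M_1,M_2)=(M,\Id n)$ and $(\Id N,M)$ yield (\ref{cell1}). For
$(M_1,M_2)=(C^TX_0^{-1},F)$, eq.~(\ref{decouple}) turns the matrix on the right
into $F\gamma(D^T)^{-1}A\gamma(B)C^TX_0^{-1}$, which yields (\ref{cell2}).
\end{proof}

\section{Concluding remarks}

The three formulae of Theorem~\ref{thm:main} rest on Cauchy's formula and the
rule $(hk)(B)=h(B)k(B)$. This also explains why $D$ affects $\tau^{\red}$ only
through a constant: whatever $D$ may be, $ry$ is a basis of the polynomials of
degree less than $n$. The gauge factor in (\ref{gauge}) is the determinant of
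multiplication by $\gamma^{-1}$ on $\HH_+/W_1$. In \cite[Thm.~3.7]{BFH} the right
side of (\ref{gauge}) is obtained as a fermionic vacuum expectation value. That
representation, and the Schur function expansions deduced there from the
Giambelli formula, are not needed for the theorems above and are not rederived.

\appendix
\section{Appendix: The Hirota identity for $\tau^f$ in residue form}

The direct proofs in \cite{GK1} and \cite[Appendix]{BFH} treat a double shift of
the times. They establish a three-term relation, and then use its known
equivalence with the hierarchy. Single shifts suffice if one works with the
bilinear identity of \cite{DJKM} itself. Formulae such as (\ref{shift1}) are
familiar from the Cauchy matrix method (cf.\ \cite{V,T}). Put
$\{z\}:=\big(\frac1z,\frac1{2z^2},\frac1{3z^3},\dots\big)$.

\begin{proposition}
Assume (\ref{rank1}), let $F$ and $C$ be arbitrary, and set
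$\eta:=\gamma_{\tb}/\gamma_{\tb'}$. Then
\begin{equation}\label{hirota}
\big\langle\eta(z)\,\tau^f(\tb-\{z\})\,\tau^f(\tb'+\{z\})\big\rangle=0.
\end{equation}
\end{proposition}

\begin{proof}
If $\tau^f\equiv0$ there is nothing to prove. Otherwise, by analyticity in the
times, we may assume $\tau^f(\tb)\tau^f(\tb')\ne0$. Define
\[
U:=F\gamma_{\tb}(D^T)^{-1},\qquad V:=\gamma_{\tb}(B)C^T,\qquad
X:=UAV,\qquad M:=VX^{-1}U,
\]
and use primes for the same matrices at $\tb'$. The shift by $\mp\{z\}$
multiplies $\gamma(\zeta)$ by $(1-\zeta/z)^{\pm1}$. By (\ref{rank1}),
\[
(z-D^T)^{-1}A(z-B)=A-y\,\vg^T,\qquad (z-D^T)A(z-B)^{-1}=A+\vf\,b.
\]
Each shift thus changes the matrix in (\ref{tauf}) by a term of rank at most one:
\begin{align}
\tau^f(\tb-\{z\})&=\det(X-Uy\,\vg^TV)=\tau^f(\tb)\,(1-\vg^TMy),\label{shift1}\\
\tau^f(\tb'+\{z\})&=\det(X'+U'\vf\,bV')=\tau^f(\tb')\,(1+bM'\vf).
\end{align}
Using $\res\eta=0$, (\ref{cauchy}) and (\ref{decouple}), the left side of
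(\ref{hirota}) equals $\tau^f(\tb)\tau^f(\tb')$ times
\[
\vg^T\Big((\Id N-MA)\,\eta(B)M'-M\eta(D^T)\,(\Id n-AM')\Big)\vf.
\]
The first term vanishes because $\eta(B)M'=VX'^{-1}U'$ and $(\Id N-MA)V=0$. The
second vanishes because $M\eta(D^T)=VX^{-1}U'$ and $U'(\Id n-AM')=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFH} F.~Balogh, T.~Fonseca and J.~Harnad, ``Finite dimensional KP
$\tau$-functions I. Finite Grassmannians'', arXiv:1403.5835 (2014).

\bibitem{DJKM} E.~Date, M.~Jimbo, M.~Kashiwara and T.~Miwa, ``Transformation
groups for soliton equations'', in \emph{Nonlinear Integrable Systems: Classical
Theory and Quantum Theory}, World Scientific (1983), 39--119.

\bibitem{GK1} M.~Gekhtman and A.~Kasman, ``Integrable systems and rank-one
conditions for rectangular matrices'', \emph{Theor. Math. Phys.} {\bf 133}
(2002), 1498--1503; arXiv:math-ph/0408038.

\bibitem{GK2} M.~Gekhtman and A.~Kasman, ``On KP generators and the geometry of
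the HBDE'', \emph{J. Geom. Phys.} {\bf 56} (2006), 282--309;
arXiv:math-ph/0502012.

\bibitem{HB} J.~Harnad and F.~Balogh, \emph{Tau Functions and their
Applications}, Cambridge University Press (2021).

\bibitem{S} M.~Sato, ``Soliton equations as dynamical systems on infinite
dimensional Grassmann manifolds'', \emph{RIMS K\^oky\^uroku} {\bf 439} (1981),
30--46.

\bibitem{SW} G.~Segal and G.~Wilson, ``Loop groups and equations of KdV type'',
\emph{Publ. Math. IH\'ES} {\bf 61} (1985), 5--65.

\bibitem{T} K.~Takasaki, ``Direct linearization, Cauchy matrix and Sato
Grassmannian'', arXiv:2608.24538 (2026).

\bibitem{V} V.~E.~Vekslerchik, ``Soliton Fay identities. I. Dark soliton case'',
arXiv:1409.0406 (2014).

\bibitem{W} G.~Wilson, ``Bispectral commutative ordinary differential
operators'', \emph{J. reine angew. Math.} {\bf 442} (1993), 177--204.

\end{thebibliography}

\end{document}
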